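\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{exam}[thm]{Example}

\newcommand{\R}{{\mathbb{R}}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\Q}{{\mathbb{Q}}}
\newcommand{\om}{\omega}
\newcommand{\op}{\operatorname}
\newcommand{\SL}{\op{SL}}
\newcommand{\Ham}{\op{Ham}}
\newcommand{\Fix}{\op{Fix}}

\begin{document}

\title{Hamiltonian actions of lattices and periodic points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that a symplectic action of a finite index subgroup of $\SL(n,\Z)$, $n\geq 8$, on a closed manifold is non-trivial on cohomology, provided it has a finite orbit whose isotropy representation consists of an odd number of copies of $T^*\R^n$ and a trivial summand. As an application, a Hamiltonian action with a finite orbit on an arbitrary closed symplectic manifold of dimension less than $4n$ factors through a finite group.
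\end{abstract}

\section{Introduction and main results}

The Zimmer program studies actions of higher rank lattices on closed manifolds. Its Hamiltonian version predicts that a non-uniform lattice has only finite Hamiltonian actions, whatever the dimension. The published results in this direction restrict either the topology of the manifold or its dimension, the latter to a range where all volume-preserving actions are finite. In the present paper we allow any closed symplectic manifold and assume instead that the action has a finite orbit. We attach to such an orbit a closed symplectic submanifold, and show that it meets its translates transversally and with constant sign (Theorem \ref{thm-int}). This forces, in many cases, a non-trivial action on cohomology (Theorem \ref{thm-main}), and hence yields an obstruction to Hamiltonian actions (Corollary \ref{cor-ham}).

We do not settle the conjecture in full. The cases left open are listed in Section \ref{subsec-open}. We start with the definitions.

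\subsection{Hamiltonian actions}
Let $(M,\om)$ be a closed connected symplectic manifold. Throughout the paper $\Gamma$ is a finite index subgroup of $\SL(n,\Z)$, $n\geq 8$, acting on $M$ by smooth symplectomorphisms. The action is called {\it finite} if it factors through a finite group, and {\it Hamiltonian} if it takes values in the group $\Ham(M,\om)$ of Hamiltonian diffeomorphisms. For the groups at hand, the {\it Hamiltonian Zimmer conjecture} (see \cite{P,AS}) states that every Hamiltonian action is finite. The only property of Hamiltonian diffeomorphisms used below is that they act trivially on $H^*(M,\R)$.

\subsection{Periodic points}
We rely on two classical facts. Let $k\geq 3$.
\begin{itemize}
\item[(F1)] ({\bf superrigidity} \cite{BMS,M}) Every finite-dimensional real representation of a finite index subgroup of $\SL(k,\Z)$ agrees, on a smaller finite index subgroup, with a polynomial representation of $\SL(k,\R)$.
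\item[(F2)] ({\bf elementary generation} \cite{Ti}) For every integer $N\geq 1$, the elementary matrices with off-diagonal entry $N$ generate a finite index subgroup of $\SL(k,\Z)$.
\end{itemize}
Finite index subgroups of $\SL(k,\Z)$ are Zariski dense in $\SL(k,\R)$, so the polynomial representation in (F1) is unique.

A point $x\in M$ is {\it periodic} if its $\Gamma$-orbit is finite. By (F1) there is a finite index subgroup $\Gamma_0\subset\Gamma$ which fixes $x$ and acts on $T_xM$ through a polynomial representation of $\SL(n,\R)$. We call it the {\it isotropy representation}. Put $V=\R^n$.

\begin{defin}\label{def-standard}
A periodic point is {\it standard of multiplicity} $r\geq 0$ if its isotropy representation is the sum of $r$ copies of $V\oplus V^*$ and a trivial representation.
\end{defin}

If $\dim M<n(n-1)$, every periodic point is standard (Lemma \ref{lem-small}).

\begin{exam}\label{exam-torus}
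The group $\SL(n,\Z)$ acts symplectically on the torus $\mathbb{T}^{2n}=(V\oplus V^*)/\Z^{2n}$, and hence on $(\mathbb{T}^{2n})^r\times X$ for any closed symplectic manifold $X$ with the trivial action. The periodic points are dense, and all of them are standard of multiplicity $r$.
\end{exam}

\subsection{Intersections of fixed submanifolds}
Fix a standard periodic point $x$ of multiplicity $r\geq 1$, and a subgroup $\Gamma_0$ as above. Embed $\SL(4)\subset\SL(8)\subset\SL(n)$ as upper left blocks, and put
$$\Gamma_1=\Gamma_0\cap\SL(4,\Z),\qquad \Lambda_0=\Gamma_0\cap \SL(8,\Z).$$
Denote by $F$ the connected component of $\Fix(\Gamma_1)$ containing $x$. Write an element $\gamma\in\Lambda_0$ and its inverse in $4\times4$ blocks,
$$\gamma=\begin{pmatrix}P&Q\\ R&S\end{pmatrix},\qquad \gamma^{-1}=\begin{pmatrix}P'&Q'\\ R'&S'\end{pmatrix},$$
and call $\gamma$ {\it admissible} if $P,Q,R,P'$ are invertible. This is a non-empty Zariski open condition. Thus every finite index subgroup of $\Lambda_0$ contains an admissible element.

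Symplectic submanifolds carry their symplectic orientation. The volume of a zero-dimensional one is the number of its points.

\begin{thm}\label{thm-int}$\;$
\begin{itemize}
\item[(i)] The set $F$ is a closed symplectic submanifold of codimension $8r$. Its normal bundle has a real direct summand of rank $r$.
\item[(ii)] For admissible $\gamma$, the submanifolds $F$ and $\gamma F$ are transversal. Their intersection $Z_\gamma$ is a non-empty symplectic submanifold of dimension $2d=\dim M-16r$, pointwise fixed by a finite index subgroup of $\Lambda_0$.
\item[(iii)] Let $\eta\in H^{8r}(M,\R)$ be the Poincar\'e dual of $F$. For admissible $\gamma$,
\begin{equation}\label{eq-int}
\Bigl|\int_M \eta\cup\gamma_*\eta\cup[\om]^d\Bigr|=\int_{Z_\gamma}\om^d>0.
\end{equation}
\end{itemize}
\end{thm}
The proof is given in Section \ref{subsec-proof-int}. The point of (iii) is that there is no cancellation, although nothing is assumed about the action away from $x$.

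\subsection{Constraints on Hamiltonian actions}

\begin{thm}\label{thm-main}
Let $x$ be a standard periodic point of multiplicity $r\geq1$. Assume that $\Gamma$ acts on $H^{8r}(M,\R)$ through a finite group. Then
\begin{itemize}
\item[(i)] $r$ is even;
\item[(ii)] a single finite index subgroup of $\Lambda_0$ fixes all the points of $F$ whose $\Lambda_0$-orbit is finite.
\end{itemize}
\end{thm}
The proof is given in Section \ref{subsec-proof-main}. Both conclusions hold in particular for Hamiltonian actions. Item (ii) excludes, for every $r\geq 1$, a Hamiltonian action which near a fixed point is conjugate to the one of Example \ref{exam-torus}: there $F$ contains points with arbitrarily large finite $\Lambda_0$-orbits.

\begin{cor}\label{cor-ham}
Let $\Gamma\subset\SL(n,\Z)$, $n\geq 8$, be a finite index subgroup, and let $(M,\om)$ be any closed connected symplectic manifold with $\dim M<4n$. An infinite symplectic action of $\Gamma$ on $M$ with a finite orbit induces an infinite action on $H^8(M,\R)$. In particular, every Hamiltonian action of $\Gamma$ on $M$ with a finite orbit is finite.
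\end{cor}

By Example \ref{exam-torus}, infinite symplectic actions with a finite orbit exist in every even dimension from $2n$ on. So in the range $2n\leq\dim M<4n$ the corollary separates Hamiltonian actions from symplectic ones.

\begin{exam}
The invariant symplectic form cannot be dropped. The connected group $\SL(n,\R)$ acts on the sphere $S^{2n}$ of rays in $V\oplus V^*\oplus\R$. The two poles are fixed, with isotropy representation $V\oplus V^*$, and the action on cohomology is trivial. For $n=8$ the submanifolds $F$ and $\gamma F$ are $8$-spheres which meet at the poles with opposite signs.
\end{exam}

\subsection{What remains open}\label{subsec-open}
Our method does not produce periodic points. It does not apply to non-standard ones either, since $F$ and $\gamma F$ are then no longer transversal. For standard points of even multiplicity it gives only Theorem \ref{thm-main}(ii).

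\begin{question}
Can a symplectic action of $\Gamma$ which is trivial on cohomology have a standard periodic point of positive even multiplicity?
\end{question}

\subsection{Bibliographical and historical remarks}
Polterovich \cite{P} proved finiteness of Hamiltonian actions of non-uniform irreducible higher rank lattices on a class of manifolds with $\pi_2=0$, which includes the standard tori and the symplectically hyperbolic manifolds. Franks and Handel \cite{FH} treated surfaces. Atallah and Shelukhin \cite{AS} used the torsion of $\SL(n,\Z)$ to exclude Hamiltonian actions of the full group on aspherical, Calabi--Yau and negative monotone manifolds, and on monotone manifolds which are not geometrically uniruled. By a theorem of Brown, Fisher and Hurtado \cite{BFH}, all volume-preserving actions of $\Gamma$ in dimension less than $n$ are finite.

Lattice actions near a fixed point were studied by Cairns and Ghys \cite{CG}, and fixed sets of subgroups play a central role in the work of Farb and Shalen \cite{FS} on real-analytic actions. Two ingredients of our proof are known, and we include their short proofs. Smoothness of fixed sets is due to Stowe \cite{St}, and rests on the argument behind Thurston's stability theorem \cite{Th}. Lemma \ref{lem-gen} is an elementary instance of the arithmeticity criteria of Venkataramana \cite{V}.

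\section{Fixed submanifolds}

\subsection{Smoothness}
Let $\Lambda$ be a finite index subgroup of $\SL(k,\Z)$, $k\geq3$. By (F1), a finite-dimensional real representation $T$ of $\Lambda$ is semisimple on a finite index subgroup, and hence semisimple. A $1$-cocycle with values in $T$ defines an extension of the trivial representation by $T$, which therefore splits. Thus
\begin{equation}\label{eq-H1}
H^1(\Lambda,T)=0.
\end{equation}

\begin{lemma}\label{lem-fix}
Let $\Lambda$ act on $M$ by symplectomorphisms. Every connected component of $\Fix(\Lambda)$ is a closed symplectic submanifold, whose tangent space at $y$ is $(T_yM)^\Lambda$. The isomorphism class of the representation $T_yM$ is constant along the component.
\end{lemma}

\begin{proof}
Work in a chart centered at $y\in\Fix(\Lambda)$, with values in $T=T_yM$. Put $c_z(g)=g(z)-z$. For fixed $g,h\in\Lambda$ and $z$ close to $y$,
\begin{equation}\label{eq-cocycle}
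c_z(gh)=c_z(g)+D_zg\cdot c_z(h)+O(|c_z(h)|^2).
\end{equation}
Choose a finite symmetric generating set $\mathcal S$ of $\Lambda$, and put $\Phi(z)=(c_z(s))_{s\in\mathcal S}\in T^{\mathcal S}$. The differential of $\Phi$ at $y$ is the coboundary map. Its kernel is $T^\Lambda$. Denote its image by $\mathcal B$, and choose a complement $\mathcal B'$ of $\mathcal B$ in $T^{\mathcal S}$. By the implicit function theorem, $\Sigma=\Phi^{-1}(\mathcal B')$ is a submanifold near $y$, with tangent space $T^\Lambda$. It contains the fixed points close to $y$.

We claim that $\Phi$ vanishes on $\Sigma$ near $y$. Otherwise there is a sequence $z_j\to y$ in $\Sigma$ with $\Phi(z_j)\neq0$, such that $\Phi(z_j)/|\Phi(z_j)|$ converges to a unit vector $c\in\mathcal B'$. By \eqref{eq-cocycle} and induction on the word length, $c_{z_j}(g)/|\Phi(z_j)|$ converges for every $g\in\Lambda$, and the limit is a cocycle. By \eqref{eq-H1} we get $c\in\mathcal B$, a contradiction. Hence $\Fix(\Lambda)$ coincides with $\Sigma$ near $y$.

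By semisimplicity, $T=T^\Lambda\oplus N$, where $N$ is the sum of the non-trivial isotypic components. An invariant bilinear form pairs $T^\Lambda$ trivially with $N$. So both subspaces are symplectic, and each is the $\om$-orthogonal complement of the other.

Finally, $H^1(\Lambda,\op{End}T)=0$ by \eqref{eq-H1}. Weil's local rigidity theorem \cite{W} says that under this condition all representations close to $T$ are conjugate to $T$. This proves the last statement.
\end{proof}

\subsection{Two lemmas on representations}
The irreducible polynomial representations of $\SL(k,\R)$ are absolutely irreducible. They are labelled by their highest weights $\lambda=(\lambda_1\geq\dots\geq\lambda_k)\in\Z^k$, taken modulo constant vectors. Every permutation of $\lambda$ is again a weight.

\begin{lemma}\label{lem-small}
If $\dim M<n(n-1)$, every periodic point is standard.
\end{lemma}

\begin{proof}
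The isotropy representation preserves a symplectic form, so dual irreducible constituents have equal multiplicities. Suppose that it has a constituent $Y$, of highest weight $\lambda$, which is not trivial, $V$ or $V^*$.

If $\lambda$ takes at least three values, it has at least $n(n-1)$ distinct permutations, which is impossible. Thus $\lambda$ takes two values, with multiplicities $j$ and $n-j$. If $Y$ is self-dual, then $j=n/2$ and $\dim Y\geq\binom{n}{n/2}\geq n(n-1)$, because $n\geq 8$. If not, then $Y^*$ is another constituent, and it suffices to check that $\dim Y\geq n(n-1)/2$. For $2\leq j\leq n-2$ this follows from $\dim Y\geq\binom nj$. For $j=1$ or $j=n-1$, the representation $Y$ is a symmetric power of $V$ or $V^*$ of degree at least two, and the bound holds as well.
\end{proof}

\begin{lemma}\label{lem-branch}
Let $Y$ be an irreducible polynomial representation of $\SL(8,\R)$. Assume that each constituent of its restriction to $\SL(4,\R)$ is trivial, $\R^4$ or $(\R^4)^*$. Then $Y$ is trivial, $\R^8$ or $(\R^8)^*$.
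\end{lemma}

\begin{proof}
Any four coordinates of the highest weight $\lambda$ form a weight of the restriction. So either they are all equal, or three of them are equal and the fourth differs from them by $1$. It follows that $\lambda_1-\lambda_8\leq1$, and that $\lambda$ does not take two different values at least twice each. The remaining weights are those listed in the statement.
\end{proof}

\section{Generating a lattice by two blocks}

Write $U=\Q^8=A\oplus B$, where $A$ and $B$ are spanned by the first four and the last four basis vectors. Identify $A^*$ with the annihilator of $B$ in $U^*$. For an admissible $\gamma$, put $A_\gamma=\gamma A$, and let $A_\gamma^*$ be the annihilator of $\gamma B$. Invertibility of $R$ and $Q$ means that
\begin{equation}\label{eq-sum}
U=A\oplus A_\gamma,\qquad U^*=A^*\oplus A_\gamma^*.
\end{equation}
Invertibility of $P$ and $P'$ means that the pairings $A^*\times A_\gamma\to\Q$ and $A_\gamma^*\times A\to\Q$ are non-degenerate.

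\begin{lemma}\label{lem-gen}
For admissible $\gamma$, the group $H$ generated by $\Gamma_1$ and $\gamma\Gamma_1\gamma^{-1}$ has finite index in $\SL(8,\Z)$.
\end{lemma}

\begin{proof}
Call a pair $(v,\phi)\in U\times U^*$ with $\phi(v)=0$ {\it good} if $1+t\,v\otimes\phi\in H$ for some non-zero $t\in\Q$. The numbers $t$ with $1+t\,v\otimes\phi\in H$ form a subgroup of $\Q$, and finitely many non-zero subgroups of $\Q$ have non-zero intersection. We shall use two rules.
\begin{itemize}
\item[(a)] If $(v,\phi)$ and $(v,\psi)$ are good, so is $(v,\phi+\psi)$. Indeed,
$$(1+t\,v\otimes\phi)(1+t\,v\otimes\psi)=1+t\,v\otimes(\phi+\psi).$$
\item[(b)] If $(v,\phi)$ and $(w,\psi)$ are good, $\psi(v)=0$ and $\phi(w)\neq0$, then $(v,\psi)$ is good. Indeed, the commutator of $1+t\,v\otimes\phi$ and $1+s\,w\otimes\psi$ equals $1+ts\,\phi(w)\,v\otimes\psi$.
\end{itemize}
Since $\Gamma_1$ has finite index in $\SL(4,\Z)$, all the pairs in $A\times A^*$ and in $A_\gamma\times A_\gamma^*$ with $\phi(v)=0$ are good.

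First, take non-zero $v\in A$ and $\psi\in A_\gamma^*$ with $\psi(v)=0$. The pairing $A^*\times A_\gamma\to\Q$ is non-degenerate on four-dimensional spaces, so it does not vanish on a product of two hyperplanes. Hence there are $\phi\in A^*$ and $w\in A_\gamma$ with $\phi(v)=0$, $\psi(w)=0$ and $\phi(w)\neq0$. By (b), the pair $(v,\psi)$ is good.

Next, take non-zero $v\in A$ and any $\psi\in U^*$ with $\psi(v)=0$. By \eqref{eq-sum} we can write $\psi=\alpha+\beta$ with $\alpha\in A^*$ and $\beta\in A_\gamma^*$. The common kernel of $\alpha$ and $\beta$ in $A$ has dimension at least two. Choose in it a vector $w$ which is not proportional to $v$. The pairs $(w,\alpha)$ and $(w,\beta)$ are good, so $(w,\psi)$ is good by (a). Choose $\phi\in A^*$ with $\phi(v)=0$ and $\phi(w)\neq0$. Then (b) shows that $(v,\psi)$ is good.

The same argument applies with $A$ and $A_\gamma$ interchanged. Now choose a basis $b_1,\dots,b_8$ of $U$ consisting of vectors of $A$ and $A_\gamma$, with dual basis $b_j^*$. We have shown that all the pairs $(b_i,b_j^*)$, $i\neq j$, are good. Thus for some integer $N\geq1$ the group $H$ contains all the matrices $1+N\,b_i\otimes b_j^*$, $i\neq j$. By (F2) they generate a finite index subgroup of $\SL(\sum\Z b_i)$. The latter group is commensurable with $\SL(8,\Z)$, and the lemma follows.
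\end{proof}

\section{Intersection numbers}

From now on $U,A,A^*,A_\gamma,A_\gamma^*$ stand for the corresponding real vector spaces.

\subsection{Proof of Theorem \ref{thm-int}}\label{subsec-proof-int}
As a representation of $\Gamma_1$, the space $T_xM$ is the sum of $r$ copies of $A\oplus A^*$ and a trivial representation. By Lemma \ref{lem-fix}, the same is true at every point of $F$, and $F$ is a closed symplectic submanifold of codimension $8r$. The spaces $\op{Hom}_{\Gamma_1}(A,T_yM)$ and $\op{Hom}_{\Gamma_1}(A^*,T_yM)$, $y\in F$, are kernels of bundle maps, and have constant dimension $r$. So they form vector bundles $W_1$ and $W_2$ over $F$. Evaluation identifies the normal bundle of $F$ with
$$(A\otimes W_1)\oplus(A^*\otimes W_2)\cong W_1^{\oplus4}\oplus W_2^{\oplus 4}.$$
This proves item (i).

\medskip
Let $\gamma$ be admissible, and put $\Gamma_2=\gamma\Gamma_1\gamma^{-1}$. Since $\gamma$ fixes $x$, the set $Z_\gamma$ contains $x$. It is pointwise fixed by the group $H=\langle\Gamma_1,\Gamma_2\rangle\subset\Lambda_0$, which has finite index by Lemma \ref{lem-gen}.

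Take any $y\in Z_\gamma$. By (F1), the action of $H$ on $T_yM$ agrees on a finite index subgroup with a polynomial representation $\rho$ of $\SL(8,\R)$. We have just seen that $\Gamma_1$ acts on $T_yM$ through a polynomial representation of $\SL(4,\R)$. By Zariski density this representation is the restriction of $\rho$. The same holds for $\Gamma_2$, since $y\in\gamma F$. Therefore the whole group $H$ acts through $\rho$, and $\rho$ preserves $\om_y$, again by Zariski density.

The restriction of $\rho$ to $\SL(4,\R)$ is the sum of $r$ copies of $A\oplus A^*$ and a trivial representation. Lemma \ref{lem-branch} yields
$$T_yM=(U\otimes W)\oplus(U^*\otimes W')\oplus T_0,\qquad \dim W=\dim W'=r,$$
where $T_0$ is a trivial representation of dimension $2d$. There is no non-zero invariant bilinear form on $U$ or on $U^*$, and the invariant pairing between $U$ and $U^*$ is unique up to a factor. Hence $T_0$ is symplectic and $\om$-orthogonal to the other summands, the first two summands are isotropic, and $\om_y$ puts $W$ and $W'$ in duality. Choosing dual bases of $W$ and $W'$ and a Darboux basis of $T_0$, we get an equivariant symplectic isomorphism
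\begin{equation}\label{eq-model}
T_yM\cong(U\oplus U^*)^{\oplus r}\oplus\R^{2d},
\end{equation}
where $U\oplus U^*$ and $\R^{2d}$ carry their standard symplectic forms.

Under \eqref{eq-model}, the non-trivial isotypic parts of $\Gamma_1$ and $\Gamma_2$ are
$$N_1=(A\oplus A^*)^{\oplus r},\qquad N_2=(A_\gamma\oplus A_\gamma^*)^{\oplus r}.$$
By Lemma \ref{lem-fix}, the tangent spaces to $F$ and $\gamma F$ at $y$ are the $\om$-orthogonal complements of $N_1$ and $N_2$. By \eqref{eq-sum}, $N_1\oplus N_2=(U\oplus U^*)^{\oplus r}$. Thus the two tangent spaces span $T_yM$, and intersect along the symplectic subspace $\R^{2d}$. This proves item (ii).

\medskip
The manifold $Z_\gamma$ now has two orientations. The first one is the symplectic orientation. The second one comes from the transversal intersection of $F$ and $\gamma F$, and makes $Z_\gamma$ Poincar\'e dual to $\eta\cup\gamma_*\eta$. Here we use that $\gamma$ preserves the symplectic orientations. At a point $y$, the sign relating the two orientations depends only on the symplectic vector space $T_yM$ together with its subspaces $N_1$ and $N_2$. By \eqref{eq-model}, these data are the same, up to a linear symplectic isomorphism, at all the points of $Z_\gamma$. So the sign is a constant $\epsilon=\pm1$, and
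$$\int_M\eta\cup\gamma_*\eta\cup[\om]^d=\epsilon\int_{Z_\gamma}\om^d.$$
The last integral is positive because $Z_\gamma$ is non-empty and symplectic. This proves item (iii). \qed

\subsection{Proof of Theorem \ref{thm-main}}\label{subsec-proof-main}
Let $\Lambda'\subset\Lambda_0$ be a finite index subgroup acting trivially on $H^{8r}(M,\R)$. Denote by $\nu$ the normal bundle of $F$, and recall that the restriction of $\eta$ to $F$ is the Euler class $e(\nu)$. For every admissible $\gamma\in\Lambda'$, formula \eqref{eq-int} reads
\begin{equation}\label{eq-euler}
0<\int_{Z_\gamma}\om^d=\Bigl|\int_M\eta\cup\eta\cup[\om]^d\Bigr|=\Bigl|\int_Fe(\nu)\cup[\om]^d\Bigr|.
\end{equation}

Suppose that $r$ is odd. By Theorem \ref{thm-int}(i), the bundle $\nu$ has a direct summand of odd rank. The automorphism equal to $-1$ on this summand and to $1$ on a complement reverses the orientation of $\nu$. Hence $e(\nu)=-e(\nu)$, and the right-hand side of \eqref{eq-euler} vanishes. This contradiction proves item (i).

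For item (ii), fix an admissible $\gamma_0\in\Lambda'$. By Theorem \ref{thm-int}(ii), it suffices to show that every $y\in F$ with a finite $\Lambda_0$-orbit lies in $Z_{\gamma_0}$. Some finite index subgroup of $\Lambda'$ fixes $y$ and all the points of $Z_{\gamma_0}$. Choose an admissible $\gamma$ in this subgroup. A point of $F$ fixed by $\gamma$ lies in $\gamma F$, so
$$Z_{\gamma_0}\cup\{y\}\subset Z_\gamma.$$
Both $Z_{\gamma_0}$ and $Z_\gamma$ are closed symplectic manifolds of dimension $2d$, so the former is a union of components of the latter. By \eqref{eq-euler} they have the same volume. Thus they coincide, and $y\in Z_{\gamma_0}$. \qed

\subsection{Proof of Corollary \ref{cor-ham}}
Let $x$ be a periodic point. Since $\dim M<4n\leq n(n-1)$, it is standard by Lemma \ref{lem-small}. Its multiplicity satisfies $2nr\leq\dim M$, so $r\leq1$.

If $r=0$, then by Lemma \ref{lem-fix} the component of $\Fix(\Gamma_0)$ through $x$ is a closed submanifold of full dimension. As $M$ is connected, $\Gamma_0$ acts trivially and the action is finite. If $r=1$, the action on $H^8(M,\R)$ is infinite by Theorem \ref{thm-main}(i). In particular the action is not Hamiltonian. \qed

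\end{document}
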